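# A Curl Criterion for Entropy Production in Stochastic Field Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a stationary stochastic field equation with additive noise and a polynomial nonlinearity produces entropy at a finite rate. Under a moment bound that lets the nonlinearity leave the Cameron–Martin space of the noise, the answer is given by one Gaussian integral, a weighted Hilbert–Schmidt norm of the curl of the drift. If it is finite, the forward and reversed path laws are equivalent and the Galerkin rates converge to the rate of the field. If it is infinite, the laws are mutually singular and the Galerkin rates diverge like its truncations. For reaction–diffusion systems with smooth power-law noise, we find critical dimension two for non-gradient reactions and four for nonlinear gradient ones. For non-gradient $\Phi^4_2$ systems with white noise, we compute the exact polylogarithmic divergence. For the two-dimensional Navier–Stokes equations, we prove that the thermodynamic entropy production grows like the logarithm of the cutoff, with an explicit coefficient at every viscosity.

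## 1. Introduction

A field driven by noise can be statistically steady and still distinguish past from future. Let $\mathbb P_T$ be the law of a stationary process on $[0,T]$, and let $\mathbb P_T^{\rm rev}$ be its image under time reversal. The asymmetry is measured by the entropy production rate (EPR)
$$
\mathrm{epr}=\lim_{T\to\infty}T^{-1}D_{\rm KL}\big(\mathbb P_T\,\|\,\mathbb P_T^{\rm rev}\big).\tag{1.1}
$$
For a finite-dimensional diffusion, it is the mean square of the irreversible drift in the metric of the noise (Jiang et al., 2004; Da Costa and Pavliotis, 2023).

For fields, the EPR is usually computed with an ultraviolet cutoff (Nardini et al., 2017; Cates et al., 2022). It can diverge as the cutoff is removed, even when the noise is spatially smooth (Alston et al., 2023). Li, Zhao and Zhu (2026) bound the EPR of a Hilbert-space diffusion from below by the Cameron–Martin energy of its irreversible drift, and give conditions for equality. They point to two open directions: stochastic PDEs, and the reliability of finite-dimensional computations. The obstacle in both is that the irreversible drift is defined through the invariant measure, which is generally unknown out of equilibrium.

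We address both questions for equations
$$
dX_t=\big(-AX_t+N(X_t)\big)\,dt+\sqrt2\,dW_t,\qquad Ae_i=\lambda_ie_i,\tag{1.2}
$$
where $N$ is a polynomial vector field. Coloured noise that is diagonal in the basis $(e_i)$ reduces to this form by rescaling the coordinates. Let $\gamma$ be the invariant Gaussian law of the linear equation. We define the *curl energy*
$$
\mathcal K=\sum_{i<j}\frac{\mathbb E_\gamma\,(\partial_iN_j-\partial_jN_i)^2}{\lambda_i+\lambda_j}\in[0,\infty].\tag{1.3}
$$
It can be computed from the coefficients by Wick calculus. Write $\mathrm{epr}_n$ and $\mathcal K_n$ for the corresponding quantities of the truncated equations. Under Assumption 1, which has no smallness condition, Theorem 3.5 gives
$$
\begin{aligned}
\mathcal K<\infty&\implies \mathbb P_T\sim\mathbb P_T^{\rm rev},\quad \mathrm{epr}_n\to\mathrm{epr}<\infty,\\
\mathcal K=\infty&\implies \mathbb P_T\perp\mathbb P_T^{\rm rev},\quad \mathrm{epr}_n\asymp\mathcal K_n\to\infty .
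\end{aligned}\tag{1.4}
$$
It also identifies the leading constant in the second case. Kolmogorov (1937) characterized reversibility by the vanishing of the curl. Statement (1.4) is a quantitative form of that criterion, and a nonlinear analogue of the Feldman–Hájek dichotomy.

The main tool is a pointwise identity. Every two-form $\eta$ generates a vector field whose Stratonovich integral has drift exactly $\langle\operatorname{curl}N,\eta\rangle$. This produces odd path functionals with known drift, with no reference to the invariant density. Three examples show its reach.

- For reaction–diffusion systems on $\mathbb T^d$ with smooth power-law noise, we classify finiteness in every dimension. In particular, the Allen–Cahn equation has finite EPR exactly when $d\le3$.
- For cubic Wick-renormalized systems on $\mathbb T^2$ with space-time white noise, $\mathrm{epr}_n\sim c\,(\log n)^{j+1}$. Here $j$ is the degree of the curl of the reaction and $c$ is explicit.
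- For the Navier–Stokes equations on $\mathbb T^2$ with forcing amplitudes proportional to $|k|^{-\alpha}$, $\alpha>3$, the physical reversal also flips the velocity. The corresponding rate is $\frac{\pi\alpha^2\varepsilon}{4\nu^2}\log n+O(1)$, where $\nu$ is the viscosity and $\varepsilon$ the injected power. This equation lies just outside Assumption 1 and is treated directly.

Besides Li et al. (2026), the closest works are Duan et al. (2026) and Liu and Ge (2026). Both prove entropy-production formulas for semilinear equations with a bounded nonlinearity in the Cameron–Martin space of the noise. Fan et al. (2026) compute the rate and its Galerkin limit for Gaussian dynamics with a skew linear force. In our examples with $d\ge2$, the nonlinearity is generally outside that space, so Girsanov's theorem cannot remove it. On the other hand, we do not treat the state-dependent noise allowed by Li et al. (2026).

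Several ingredients are borrowed. The Gaussian Hodge decomposition is due to Shigekawa (1986), and the time-shifted Girsanov argument to Mattingly and Suidan (2005). We also use the action functional of Lebowitz and Spohn (1999) and the forward–backward decomposition of Lyons and Zheng (1988). Hairer et al. (2024) and Coe et al. (2025) compare fixed-time laws with $\gamma$, which is a different question from comparing the two directions of time.

Section 2 sets up the calculus, Section 3 proves the dichotomy, and Section 4 treats the examples. Section 5 comments on the scope.

## 2. The polynomial EPR framework

### 2.1 Stationary equations and their truncations

Let $H=\ell^2$ and $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. We read (1.2) coordinatewise in $\mathbb R^{\mathbb N}$, write $F=-Ax+N$, and set $\gamma=\bigotimes_i\mathcal N(0,\lambda_i^{-1})$. The norm of $L^2(\gamma)$ is $\|\cdot\|_\gamma$.

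Let $\mathcal P_D$ be the $L^2(\gamma)$-closure of the cylinder polynomials of degree at most $D$, with scalar or Hilbert values. We use three standard facts (Bogachev, 1998, Ch. 5; Carbery and Wright, 2001).

- The $L^p(\gamma)$ norms, $1\le p<\infty$, are equivalent on $\mathcal P_D$, with constants depending only on $p$ and $D$.
- For $P\in\mathcal P_D$, one has $\|A^{-1/2}\nabla P\|_\gamma^2\le D\|P\|_\gamma^2$.
- A nonzero element of $\mathcal P_D$ is nonzero $\gamma$-almost everywhere.

A *two-form* is an antisymmetric array $\eta=(\eta_{ij})$. We put $\langle\eta,\eta'\rangle=\sum_{i<j}\eta_{ij}\eta'_{ij}$ and $(\Lambda\eta)_{ij}=(\lambda_i+\lambda_j)\eta_{ij}$. The curl of $N$ is $\Omega_{ij}=\partial_iN_j-\partial_jN_i$, so $\mathcal K=\|\Lambda^{-1/2}\Omega\|_\gamma^2$.

Let $H_n$ be the span of the first $m_n$ basis vectors, where $m_n\to\infty$. Let $N^n$ be a polynomial field of degree at most $D$ on $H_n$. Let $(X^n_t)_{t\in\mathbb R}$ be a stationary solution of (1.2) with $N^n$ in place of $N$, and let $\mu_n$ be its marginal law. We take its coordinates outside $H_n$ to be independent Ornstein–Uhlenbeck processes. These are reversible and do not affect $\mathrm{epr}_n$.

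**Assumption 1.** There is $\theta\in(0,\frac12)$ such that:

1. $A^{-\theta}N^n\to A^{-\theta}N$ in $L^2(\gamma;H)$, and $\mathcal K_n\to\mathcal K$ in $[0,\infty]$;
2. $\sup_n\mathbb E|A^{-\theta}N^n(X_0^n)|^p<\infty$ for every $p<\infty$;
3. $X^n$ converges in law, locally uniformly in each coordinate, to a process $X$ with marginal law $\mu$.

The convergence of $\mathcal K_n$ is automatic if $\mathcal K=\infty$, by Fatou's lemma. It also holds for the truncation $N^n=\Pi_n\mathbb E_\gamma[N\mid\Pi_nx]$, where $\Pi_n$ projects onto $H_n$. Condition 2 implies tightness, so condition 3 only selects a subsequence. The Cameron–Martin condition would correspond to $\theta=0$.

### 2.2 Gaussian calculus and the curl energy

Put $\partial_i^*=-\partial_i+\lambda_ix_i$ and $\mathcal L=\sum_i\partial_i^*\partial_i$. Then $[\partial_i,\partial_j^*]=\lambda_i\delta_{ij}$ and $\partial_i\mathcal L=(\mathcal L+\lambda_i)\partial_i$.

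**Lemma 2.1.** *Let $N$ be a polynomial field of degree at most $D$ on $\mathbb R^m$, and define*
$$
\omega=(\mathcal L+\Lambda)^{-1}\Omega,\qquad \mathcal E=\mathbb E_\gamma\langle\Omega,\omega\rangle,\qquad V_j=\sum_i\partial_i^*\omega_{ij}.
$$
*Then $N=\nabla U+V$ for a polynomial $U$ depending linearly on $N$, and*
$$
\|U\|_\gamma\le\|A^{-1/2}N\|_\gamma,\qquad \|\Lambda^{1/2}\omega\|_\gamma^2\le\|V\|_\gamma^2=\mathcal E\le\mathcal K\le C_D\,\mathcal E.\tag{2.1}
$$

*Proof.* Set $M_j=(\mathcal L+\lambda_j)^{-1}N_j$ and $U=\sum_i\partial_i^*M_i$. The commutation relations give $\omega_{ij}=\partial_iM_j-\partial_jM_i$ and $V_j=(\mathcal L+\lambda_j)M_j-\partial_jU$. They also give
$$
\|U\|^2_\gamma=\sum_i\lambda_i\|M_i\|_\gamma^2+\sum_{i,j}\mathbb E_\gamma[\partial_jM_i\,\partial_iM_j]\le\sum_i\mathbb E_\gamma[M_iN_i]\le\|A^{-1/2}N\|_\gamma^2 .
$$
Since $\sum_j\partial_j^*V_j=0$, we have $\|V\|_\gamma^2=\mathbb E_\gamma[V\cdot N]=\mathcal E$. All the remaining inequalities except the last follow from $\mathcal L\ge0$.

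For the last one, expand in normalized Hermite polynomials:
$$
\mathcal E=\sum_{i<j}\sum_\alpha\frac{\widehat\Omega_{ij}(\alpha)^2}{\lambda_i+\lambda_j+\alpha\cdot\lambda}.
$$
The terms of $\mathcal K$ with $\alpha\cdot\lambda\le D(\lambda_i+\lambda_j)$ sum to at most $(D+1)\mathcal E$. For any other term, choose $k$ in the support of $\alpha$ with $\lambda_k$ maximal. Then $\lambda_k>\lambda_i+\lambda_j$. Compare the coefficients of index $\alpha-e_k$ in the identity $\partial_k\Omega_{ij}=\partial_i\Omega_{kj}+\partial_j\Omega_{ik}$. This yields
$$
\frac{\widehat\Omega_{ij}(\alpha)^2}{\lambda_i+\lambda_j}\le\frac{2D}{\lambda_k}\Big(\widehat\Omega_{kj}(\alpha-e_k+e_i)^2+\widehat\Omega_{ik}(\alpha-e_k+e_j)^2\Big).
$$
Each coefficient on the right appears in $\mathcal E$ with denominator at most $(D+1)\lambda_k$, and is used at most $2D$ times. ∎

By the Cauchy–Schwarz inequality and the equivalence of norms, (2.1) implies
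$$
\|\langle\Omega,\omega\rangle\|_\gamma\lesssim\|\Lambda^{-1/2}\Omega\|_\gamma\|\Lambda^{1/2}\omega\|_\gamma\lesssim\mathcal E.\tag{2.2}
$$
We write $\omega^n,\mathcal E_n,U^n,V^n$ for the objects associated with $N^n$.

### 2.3 Comparison with the Gaussian measure

**Lemma 2.2.** *Under Assumption 1, $\mu_n=\rho_n\gamma$ and $\mu=\rho\gamma$, with $\rho_n\to\rho$ in $L^1(\gamma)$. For every degree $D'$ and every $p<\infty$,*
$$
\|P\|_{L^p(\mu)}+\sup_n\|P\|_{L^p(\mu_n)}\le C_{p,D'}\|P\|_\gamma,\qquad P\in\mathcal P_{D'}.\tag{2.3}
$$
*The process $X$ is a stationary weak solution of (1.2). If $P_n\rightharpoonup P$ weakly in $\mathcal P_{D'}$ and $\chi$ is bounded, then $\int\chi P_n\,d\mu_n\to\int\chi P\,d\mu$.*

*Proof.* Duhamel's formula gives $X^n_0=g+r$, where $g\sim\gamma$ and $r=\int_{-\infty}^0e^{tA}N^n(X^n_t)\,dt$. The function $t\mapsto\|A^{1/2+\theta}e^{-tA}\|$ is integrable on $(0,\infty)$. Hence $|A^{1/2}r|$ has all moments, uniformly in $n$. For a cylinder polynomial, Taylor's formula gives
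$$
|P(g+r)|\le\sum_{j\le D'}\big|(A^{-1/2}\nabla)^jP(g)\big|\;|A^{1/2}r|^j .
$$
Hölder's inequality now proves (2.3) for $\mu_n$ and such $P$. No independence of $g$ and $r$ is needed.

Next, for $\tau\in(0,\infty]$, a change of variable in the Duhamel integral gives
$$
X_0^n=e^{-\tau A}X^n_{-\tau}+\int_{-\tau}^0e^{tA}\big(\sqrt2\,dW_t+h_t\,dt\big),\qquad h_t=2e^{tA}N^n(X^n_{2t})\mathbf 1_{t>-\tau/2}.
$$
The control $h$ is adapted. A Brownian motion shifted by an adapted drift has relative entropy at most half the expected energy of the drift (Föllmer, 1985). Therefore
$$
D_{\rm KL}\big(\mu_n\,\|\,(e^{-\tau\mathcal L}\rho_n)\gamma\big)\le\tfrac14\,\mathbb E\int_{-\tau}^0|h_t|^2dt\le C\min(1,\tau^{1-2\theta}),
$$
where the reference measure is $\gamma$ when $\tau=\infty$.

The case $\tau=\infty$ shows that the densities $\rho_n$ exist and are uniformly integrable. Since $e^{-\tau\mathcal L}$ is compact on $L^2(\gamma)$, the family $(e^{-\tau\mathcal L}\rho_n)_n$ is precompact in $L^1(\gamma)$. Pinsker's inequality and the limit $\tau\to0$ give the same for $(\rho_n)$. Condition 3 identifies the limit, and Fatou's lemma completes (2.3).

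By (2.3), each $N_i^n$ is approximated in $L^p(\mu_n)$ by fixed cylinder polynomials, uniformly for large $n$. The martingale problem therefore passes to the limit. Finally, (2.3) and Cauchy–Schwarz give $\int|P_n||\rho_n-\rho|\,d\gamma\lesssim\|\rho_n-\rho\|_{L^1}^{1/2}$, and show that $P\mapsto\int\chi P\,d\mu$ is a bounded functional on $\mathcal P_{D'}$. This proves the last claim. ∎

### 2.4 Currents and the curl identity

Let $Y$ be a smooth cylinder field whose derivatives grow at most polynomially. Its current is
$$
S(Y)=\int_0^TY(X_t)\circ dX_t=\int_0^T(F\cdot Y+\operatorname{div}Y)(X_t)\,dt+\sqrt2\int_0^TY(X_t)\cdot dW_t.\tag{2.4}
$$
It is a limit of trapezoidal sums, which change sign under time reversal. For a two-form with finitely many nonzero entries, define
$$
(\delta\eta)_j=-\sum_i(\partial_i\eta_{ij}+F_i\eta_{ij}).
$$

**Lemma 2.3.** *For smooth $F$, $\eta$ and $\chi$, one has pointwise*
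$$
F\cdot\delta\eta+\operatorname{div}\delta\eta=\langle\Omega,\eta\rangle,\qquad \delta(\chi\eta)=\chi\,\delta\eta+\eta\nabla\chi.\tag{2.5}
$$
*In the setting of Lemma 2.1, $\delta\omega=V+\omega N$.*

*Proof.* By antisymmetry, the sums of $F_iF_j\eta_{ij}$, of $\partial_i\partial_j\eta_{ij}$ and of $F_j\partial_i\eta_{ij}+F_i\partial_j\eta_{ij}$ over $i,j$ all vanish. What remains is $-\sum_{i,j}\partial_jF_i\,\eta_{ij}$, which equals $\langle\Omega,\eta\rangle$ because $A$ is symmetric. The other identities follow from the definitions. ∎

We now recall the finite-dimensional theory on $H_n$. The invariant law has a smooth positive Lebesgue density $\pi_n$. The field $\nabla\log\pi_n$ is the orthogonal projection of $F^n$ in $L^2(\mu_n)$ onto the closure of the gradients of test functions (Bogachev et al., 2015, §3.1). Put $v_n=F^n-\nabla\log\pi_n$. The reversed process is the diffusion with drift $F^n-2v_n$, the log-likelihood ratio of the two path laws is $\Sigma_n=\int_0^Tv_n\circ dX^n$, and $\mathrm{epr}_n=\|v_n\|^2_{L^2(\mu_n)}$ (Da Costa and Pavliotis, 2023).

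Three consequences will be used. First, integration by parts and (2.5) give
$$
\langle v_n,Y\rangle_{L^2(\mu_n)}=T^{-1}\mathbb E\,S(Y),\qquad \langle v_n,\delta\eta\rangle_{L^2(\mu_n)}=\int\langle\Omega^n,\eta\rangle\,d\mu_n.\tag{2.6}
$$
Second, $v_n$ is orthogonal to $\nabla\log\pi_n$ and to polynomial gradients. With $\psi_n=\log\rho_n-U^n$, Lemmas 2.1 and 2.2 then give
$$
\mathrm{epr}_n=\langle v_n,V^n\rangle_{L^2(\mu_n)}\le C\mathcal E_n,\qquad \Sigma_n=S(V^n)+\psi_n(X^n_0)-\psi_n(X^n_T).\tag{2.7}
$$
Third, averaging the forward and backward Itô integrals writes $S(Y)$ as $\int_0^T Y\cdot v_n\,dt$ plus a forward and a backward martingale. Hence
$$
\mathbb E|S(Y)|\le\big(\sqrt{2T}+T\sqrt{\mathrm{epr}_n}\big)\|Y\|_{L^2(\mu_n)}.\tag{2.8}
$$

## 3. Entropy-production bounds and the dichotomy

### 3.1 The singular regime

The following test does not require Assumption 1. We will also use it in high dimensions, where that assumption fails.

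**Lemma 3.1.** *Let $X$ be a stationary solution of (1.2) with marginal law $\mu$, whose coordinates have all moments. Suppose that each $N_i$ is the limit of cylinder polynomials in every $L^p(\mu)$, together with each first partial derivative. Let $\eta^m$ be cylinder polynomial two-forms such that, weakly in $L^2(\mu)$,*
$$
\delta\eta^m\rightharpoonup0,\qquad\eta^me_i\rightharpoonup0\ \text{ for each }i,\qquad\langle\Omega,\eta^m\rangle\rightharpoonup\phi .
$$
*If $\int_0^T|\phi(X_t)|\,dt>0$ almost surely, then $\mathbb P_T\perp\mathbb P_T^{\rm rev}$.*

*Proof.* Let $\mathcal O$ be the closure, for convergence in $\mathbb P_T$-probability, of the Borel path functionals that are odd under reversal. This is a linear space containing every $S(Y)$. Replace $N$ in $\delta\eta$ by its cylinder approximations, apply (2.4) and (2.5), and pass to the limit. We obtain
$$
\int_0^T\langle\Omega,\eta\rangle(X_t)\,dt+\sqrt2\int_0^T\delta\eta(X_t)\cdot dW_t\in\mathcal O\tag{3.1}
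$$
for every smooth cylinder two-form $\eta$ with polynomially growing derivatives.

Let $\chi$ be a smooth cylinder function with bounded derivatives of all orders, including order zero. By (2.5), the pair $(\delta(\chi\eta^m),\langle\Omega,\chi\eta^m\rangle)$ converges weakly to $(0,\chi\phi)$. By Mazur's lemma, suitable convex combinations converge strongly. Thus $\int_0^T(\chi\phi)(X_t)\,dt\in\mathcal O$. Approximating $\operatorname{sign}\phi$ by such functions $\chi$ gives
$$
G:=\int_0^T|\phi(X_t)|\,dt\in\mathcal O.
$$

The measure $\mathbb P_T\wedge\mathbb P_T^{\rm rev}$ is invariant under reversal and dominated by $\mathbb P_T$. Under it, the even functional $G$ is a limit of odd ones, so $G=0$ almost everywhere. Since $G>0$ almost surely, this measure is zero. ∎

**Proposition 3.2.** *Under Assumption 1, if $\mathcal K=\infty$, then $\mathbb P_T\perp\mathbb P_T^{\rm rev}$ for every $T>0$.*

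*Proof.* Apply Lemma 2.1 to $(N_1,\dots,N_m)$ as a function of the first $m$ coordinates, with the others frozen. This gives a two-form $\omega^{(m)}$ and a field $V^{(m)}$, both with entries in $\mathcal P_D$. Integrating (2.1) over the frozen coordinates yields
$$
E_m:=\mathbb E_\gamma\langle\Omega,\omega^{(m)}\rangle\asymp\sum_{i<j\le m}\frac{\|\Omega_{ij}\|_\gamma^2}{\lambda_i+\lambda_j}\to\infty,\qquad\|\Lambda^{1/2}\omega^{(m)}\|_\gamma^2\le\|V^{(m)}\|_\gamma^2=E_m .
$$
Only the first $m$ derivatives enter $\delta\omega^{(m)}$, so $\delta\omega^{(m)}=V^{(m)}+\omega^{(m)}N$. Moreover, $|\omega^{(m)}N|\lesssim|\Lambda^{1/2}\omega^{(m)}|\,|A^{-1/2}N|$.

Set $\eta^m=\omega^{(m)}/E_m$. By (2.3), both $\eta^m$ and $\delta\eta^m$ tend to zero in $L^2(\mu)$. As in (2.2), the polynomials $\langle\Omega,\eta^m\rangle$ are bounded in $\mathcal P_{2D}$, and they have $\gamma$-mean one. A subsequence converges weakly to some $\phi$ with $\mathbb E_\gamma\phi=1$. By (2.3), it also converges weakly in $L^2(\mu)$.

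The polynomial $\phi$ is nonzero $\gamma$-almost everywhere, hence $\mu$-almost everywhere. Replace each $\eta^m$ by a sufficiently close cylinder polynomial form and apply Lemma 3.1. ∎

### 3.2 Growth of the truncated rates

By (2.2), the polynomials $\phi_n=\langle\Omega^n,\omega^n\rangle/\mathcal E_n$ are bounded in $\mathcal P_{2D}$, and they have $\gamma$-mean one.

**Proposition 3.3.** *Suppose that Assumption 1 holds and $\mathcal K=\infty$. Along any subsequence on which $\phi_n\rightharpoonup\phi$,*
$$
\mathrm{epr}_n/\mathcal E_n\longrightarrow\int\phi\,d\mu>0.\tag{3.2}
$$
*In particular, $\mathrm{epr}_n\asymp\mathcal K_n$ for large $n$.*

*Proof.* We have
$$
\|\Lambda^\theta\omega^n\|_\gamma^2\le\sum_{i<j}(\lambda_i+\lambda_j)^{2\theta-1}\,\mathbb E_\gamma[\Omega^n_{ij}\omega^n_{ij}].
$$
The expectations are nonnegative, each is bounded in $n$, and their sum $\mathcal E_n$ diverges. The weights tend to zero, so the right side is $o(\mathcal E_n)$. Since $|\omega^nN^n|\lesssim|\Lambda^\theta\omega^n|\,|A^{-\theta}N^n|$, it follows from (2.3) that $\|\omega^nN^n\|^2_{L^2(\mu_n)}=o(\mathcal E_n)$.

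Insert $V^n=\delta\omega^n-\omega^nN^n$ in (2.7) and use (2.6). This gives
$$
\mathrm{epr}_n=\int\langle\Omega^n,\omega^n\rangle\,d\mu_n+o(\mathcal E_n),
$$
and Lemma 2.2 yields the limit in (3.2).

For $\chi$ as in Lemma 3.1, we have $\|\delta(\chi\omega^n)\|^2_{L^2(\mu_n)}\le C_\chi\mathcal E_n$. By (2.6),
$$
\Big|\int\chi\phi_n\,d\mu_n\Big|\le\big(C_\chi\,\mathrm{epr}_n/\mathcal E_n\big)^{1/2}.
$$
If the limit in (3.2) were zero, then $\int\chi\phi\,d\mu=0$ for every such $\chi$. This is impossible, because $\phi\ne0$ almost everywhere. The last assertion follows from weak compactness, (2.1) and (2.7). ∎

### 3.3 The finite regime

Here we pass to the limit in the fluctuation relation itself. This avoids constructing an equation for the reversed process.

**Proposition 3.4.** *Suppose that Assumption 1 holds and $\mathcal K<\infty$. Then $\mathrm{epr}_n$ converges, $\mathbb P_T\sim\mathbb P_T^{\rm rev}$, and $D_{\rm KL}(\mathbb P_T\|\mathbb P_T^{\rm rev})=T\lim_n\mathrm{epr}_n$.*

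*Proof.* The entries of $\Omega^n$ converge and $\mathcal K_n\to\mathcal K$. Hence $\Lambda^{-1/2}\Omega^n$ converges in $L^2(\gamma)$. Applying (2.1) to differences shows that $V^n\to V$ and $U^n\to U$ in $L^2(\gamma)$, for some $V$ and $U$. By (2.7), $\mathrm{epr}_n$ is bounded.

Given $\epsilon>0$, choose a cylinder polynomial field $Y$ with $\|V-Y\|_\gamma<\epsilon$. By (2.3) and (2.8), $\mathbb E|S(V^n)-S(Y)|\le C\epsilon$ for large $n$. The finitely many coordinates involved in $Y$ have drifts bounded in every $L^p$, uniformly in $n$. So $S(Y)$ is approximated in $L^1$, uniformly in $n$, by a truncated trapezoidal sum. We obtain bounded continuous path functionals $G_\epsilon$ with
$$
\limsup_n\mathbb E\,|S(V^n)-G_\epsilon(X^n)|\le C\epsilon .
$$
By condition 3, $G_\epsilon(X)$ is Cauchy in $L^1$ as $\epsilon\to0$. Call its limit $S$. Then (2.6) and (2.7) give
$$
T\,\mathrm{epr}_n=\mathbb E\,S(V^n)\longrightarrow\mathbb E\,S.\tag{3.3}
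$$

By Lemma 2.2, $\psi_n\to\psi:=\log\rho-U$ in $\mu$-measure, and $\mu_n\to\mu$ in total variation. Hence $\psi_n$ is approximated in $\mu_n$-probability, uniformly for large $n$, by bounded continuous functions that approximate $\psi$ in $\mu$-probability. Together with (2.7), this shows that $(X^n,\Sigma_n)\to(X,\Sigma)$ in law, where
$$
\Sigma=S+\psi(X_0)-\psi(X_T)
$$
is a functional of the path of $X$.

Write $\bar X$ for the reversed path. Let $G$ be bounded and continuous, with compact support in its second variable. Since $\Sigma_n$ is the log-likelihood ratio,
$$
\mathbb E\,G(\bar X^n,-\Sigma_n)=\mathbb E\big[G(X^n,\Sigma_n)e^{-\Sigma_n}\big].
$$
Let $n\to\infty$ and then remove the cutoff in the second variable. This gives $\mathbb P_T^{\rm rev}=e^{-\Sigma}\,\mathbb P_T$. The laws are therefore equivalent, with relative entropy $\mathbb E\Sigma$.

It remains to show that $\mathbb E\Sigma=\mathbb ES$. Since $\mathbb Ee^{-\Sigma}=1$ and $S\in L^1$, the difference $\psi(X_0)-\psi(X_T)$ has an integrable negative part. Truncating $\psi$ at $\pm R$ gives a difference of mean zero, whose positive and negative parts increase with $R$ to those of the original. Thus $\mathbb E[\psi(X_0)-\psi(X_T)]=0$, and (3.3) concludes the proof. ∎

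We can now state the main result.

**Theorem 3.5.** *Under Assumption 1, for every $T>0$,*
$$
T^{-1}D_{\rm KL}(\mathbb P_T\,\|\,\mathbb P_T^{\rm rev})=\mathrm{epr}=\lim_{n\to\infty}\mathrm{epr}_n\in[0,\infty].
$$

- *If $\mathcal K<\infty$, then $\mathbb P_T\sim\mathbb P_T^{\rm rev}$ and $\mathrm{epr}\le C\mathcal K$. Moreover, $\mathrm{epr}=0$ if and only if $\mathcal K=0$.*
- *If $\mathcal K=\infty$, then $\mathbb P_T\perp\mathbb P_T^{\rm rev}$ and $\mathrm{epr}_n\asymp\mathcal K_n$, with leading constant given by (3.2).*

*The constant $C$ depends only on $\lambda_1$, $\theta$, $D$ and the moments in condition 2.*

*Proof.* After Propositions 3.2–3.4 and (2.7), it remains to show that $\mathrm{epr}=0$ implies $\mathcal K=0$. In that case every $S(Y)$ has mean zero. The approximation leading to (3.1) then gives $\int\langle\Omega,\eta\rangle\,d\mu=0$ for all smooth bounded cylinder forms $\eta$. Each polynomial $\Omega_{ij}$ thus vanishes on a set of positive $\gamma$-measure, and so is zero. ∎

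## 4. Consequences and examples

We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with normalized Lebesgue measure. Here $\Pi_n$ retains the Fourier modes $|k|\le n$, and $\langle k\rangle=(1+|k|^2)^{1/2}$. The symbol $O_*(a)$ denotes a random variable whose $L^p$ norm is at most $C_pa$ for every $p<\infty$, uniformly in the modes and the cutoff. For $f:\mathbb R^M\to\mathbb R^M$ with Jacobian $f'$, we put $C_f=f'-f'^{\mathsf T}$ and use the Frobenius norm.

One estimate is used repeatedly. Suppose that $z_k=g_k+O_*(\langle k\rangle^{-\kappa})$, where the $g_k$ are the Fourier coefficients of a real white noise. For deterministic coefficients $c_k$, the variance formula for Gaussian quadratic forms and Minkowski's inequality give
$$
\sum_kc_kz_kz_{q-k}=\mathbf 1_{q=0}\sum_kc_k+O_*\Big(\|c\|_{\ell^2}+\sum_k|c_k|\big(\langle k\rangle^{-\kappa}+\langle q-k\rangle^{-\kappa}\big)\Big).\tag{4.1}
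$$
If the two factors come from independent white noises, the first term is absent.

### 4.1 Critical dimensions for reaction–diffusion systems

**Example 1.** Let $A=1-\Delta$ and $s>2d$, and consider
$$
du=(-Au+f(u))\,dt+\sqrt2A^{-s/2}dW,\qquad u:\mathbb T^d\to\mathbb R^M.\tag{4.2}
$$
Here $f$ is a polynomial with $z\cdot f(z)\le C$ and $f'+f'^{\mathsf T}\le C$. If $d=3$, we also require $\deg f\le3$.

Existence of a stationary solution is standard (Da Prato and Zabczyk, 2014). Its uniqueness in law follows from the one-sided Lipschitz bound by asymptotic coupling (Glatt-Holtz et al., 2017). The variable $x=A^{s/2}u$ solves (1.2) with $\lambda_k=\langle k\rangle^2$ and $N=A^{s/2}f(u)$. The truncation replaces $f(u)$ by $\Pi_nf(\Pi_nu)$.

**Theorem 4.1.** *If $f$ is affine and $C_f=0$, the stationary solution of (4.2) is reversible. Otherwise the following hold.*

1. *If $d=1$, or if $d\le3$ and $C_f=0$, then $\mathbb P_T\sim\mathbb P_T^{\rm rev}$ and $\mathrm{epr}=\lim_n\mathrm{epr}_n\in(0,\infty)$.*
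2. *If $d\in\{2,3\}$ and $C_f\neq0$, then $\mathbb P_T\perp\mathbb P_T^{\rm rev}$ and*
$$
\mathrm{epr}_n\sim\frac{\kappa_n}4\,\mathbb E\int_{\mathbb T^d}|C_f(u)|^2,\qquad\kappa_n=\sum_{|k|\le n}\langle k\rangle^{-2}.
$$
3. *If $d\ge4$, then $\mathbb P_T\perp\mathbb P_T^{\rm rev}$.*

*Proof.* In the symmetric affine case, $u$ is a symmetric Ornstein–Uhlenbeck process. We exclude this case from now on.

*Step 1: bounds on the modes.* For the full equation, Itô's formula for $\int|u|^{2p}$ bounds all moments of every $L^q$ norm. For the truncations with $d\le3$, Itô's formula for $\|\nabla u\|_{L^2}^2+K\|u\|_{L^2}^2$ with $K$ large bounds all moments of $\|u\|_{H^1}$, uniformly in $n$. It therefore bounds those of $\|f(u)\|_{L^2}$ as well.

In both cases, Duhamel's formula places $u$ in a Sobolev algebra. Iteration gives all moments of $\|u\|_{H^\beta}$ for $\beta<s+1-d/2$, a range that includes some $\beta>d$. For $\beta>d$, the property $\hat u(k)=O_*(\langle k\rangle^{-\beta})$ is stable under products. Duhamel's formula then improves $\beta$ to $\min(\beta+2,s+1)$. Hence, for every polynomial $G$,
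$$
\widehat{G(u)}(k)=O_*(\langle k\rangle^{-s-1}),\qquad \hat N(k)=O_*(\langle k\rangle^{-1}),\qquad \langle k\rangle\hat x(k)=g_k+O_*(\langle k\rangle^{-2}).\tag{4.3}
$$
The same bounds hold under $\gamma$. For $d\le3$ they give Assumption 1 with $\theta=3/8$, apart from the convergence of $\mathcal K_n$. In particular, every limit of the truncations is the stationary solution.

*Step 2: the curl for $d\le3$.* Put $J=f'(u)$, $q=k-l$ and $a_{kl}=\langle k\rangle^s/\langle l\rangle^s$. Up to sign, the Fourier kernel of $\Omega$ is
$$
a_{kl}\hat J(q)-a_{kl}^{-1}\hat J(q)^{\mathsf T}=\widehat{C_f(u)}(q)+R_{kl}.\tag{4.4}
$$
By symmetry, suppose that $|l|\le|k|$. By (4.3),
$$
\frac{\|R_{kl}\|_\gamma^2}{\lambda_k+\lambda_l}\lesssim\begin{cases}\langle q\rangle^{-2s}\langle k\rangle^{-4},&|q|\le|k|/2,\\ \langle l\rangle^{-2s}\langle k\rangle^{-4},&|q|>|k|/2.\end{cases}
$$
These bounds are summable for $d\le3$ and uniform in $n$. The first term of (4.4) has finite curl energy if and only if $C_f=0$ or $\sup_n\kappa_n<\infty$, that is, $C_f=0$ or $d=1$. In those cases $\mathcal K_n\to\mathcal K<\infty$ by dominated convergence.

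If $\mathcal K=0$, then (4.4) vanishes for all $k$ and $l$. For $q\ne0$, two different values of $a_{kl}$ force $\hat J(q)=0$. Thus $f'$ is constant, and $q=0$ shows that it is symmetric. This is the excluded case, so Theorem 3.5 proves part 1.

In part 2, fix $q$. The operators
$$
\kappa_n^{-1}\sum_{|k|,|k-q|\le n}(\mathcal L+\lambda_k+\lambda_{k-q})^{-1}
$$
are contractions that converge strongly to $\frac12$. The remainder $R$ contributes $O(\kappa_n^{1/2})$ to $\langle\Omega^n,\omega^n\rangle$ in $L^1(\gamma)$. Dominated convergence in $q$ therefore gives
$$
\kappa_n^{-1}\langle\Omega^n,\omega^n\rangle\to\frac14\int|C_f(u)|^2
$$
in $L^1(\gamma)$, and hence in $L^2(\gamma)$. Now apply (3.2).

*Step 3: $d\ge4$.* We use Lemma 3.1 in the real Fourier basis $e_{k,a}$, $1\le a\le M$. Its hypothesis on $N$ follows from (4.3). Below, $S_m$ is a finite subset of $\{|k|\ge m\}$ with $S_m=-S_m$.

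Suppose first that $f$ is affine, say with $(C_f)_{12}\ne0$. Choose $S_m$ with $\sum_{S_m}\lambda_k^{-1}\to1$, and set $\eta^m=\sum_{S_m}\lambda_k^{-1}e_{k,1}\wedge e_{k,2}$. Then $\langle\Omega,\eta^m\rangle$ tends to a nonzero constant. By (4.3), $\delta\eta^m$ is bounded in $L^2(\mu)$. Its components lie in $S_m$, so it tends weakly to zero, and Lemma 3.1 applies.

Suppose now that $f$ is not affine. Then $f'+f'^{\mathsf T}$ is not constant. After a rotation of $\mathbb R^M$, there is an index $a$ such that $G=\partial_af_1$ satisfies $\partial_1G\ne0$. Since $d\ge4$, we can choose $S_m$ with $\sum_{S_m}\lambda_k^{-2}\to1$. Let the index $0$ denote the constant mode $e_{0,a}$, and set
$$
Q_m=\tfrac12\sum_{k\in S_m}\lambda_k^{-1}x_{k,1}^2,\qquad \eta^m_{0j}=-\eta^m_{j0}=\partial_jQ_m ,
$$
with all other entries zero. With $L=\sum_i(\partial_i^2+F_i\partial_i)$, we have $\delta\eta^m=(LQ_m)e_0-F_0\nabla Q_m$.

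By (4.1) and (4.3), $\nabla Q_m\to0$ and $Q_m\to\frac12$ in every $L^p(\mu)$. The same estimates show that
$$
LQ_m=\sum_{k\in S_m}\big(\lambda_k^{-1}-x_{k,1}^2+\lambda_k^{-1}N_{k,1}x_{k,1}\big)=O_*(1).
$$
For a cylinder test function $\chi$, stationarity gives
$$
\int\chi\,LQ_m\,d\mu=-\int\big((Q_m-\tfrac12)L\chi+2\nabla\chi\cdot\nabla Q_m\big)\,d\mu\to0 .
$$
Hence $\delta\eta^m\rightharpoonup0$ and $\eta^m\to0$. Next, $\partial_{k,1}N_0=O_*(\langle k\rangle^{-2s-1})$, so
$$
\langle\Omega,\eta^m\rangle=\sum_{k\in S_m}\lambda_k^{-1}\langle k\rangle^s\,\widehat{G(u)}(k)\,\hat x_1(-k)+o(1).
$$

Expand $\widehat{G(u)}(k)$ as a convolution and fix $R$. Terms with two frequencies larger than $R$ contribute $O_*(\epsilon_R\langle k\rangle^{-s-1})$, where $\epsilon_R=\sum_{|l|>R}\langle l\rangle^{-s-1}$. For large $k$, the other terms add up to the finite sum $\sum_q\widehat{\nabla G(\Pi_Ru)}(q)\cdot\hat u(k-q)$. By (4.1), only $q=0$ and the first component survive as $m\to\infty$. Letting $R\to\infty$, we find
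$$
\langle\Omega,\eta^m\rangle\to\phi=\int_{\mathbb T^d}\partial_1G(u)\qquad\text{in }L^2(\mu).
$$

Finally, for any polynomial $P$, the process $\int P(u_t)$ is a continuous semimartingale. Its bracket with the Brownian motion driving $e_{0,b}$ has derivative $\sqrt2\int\partial_bP(u_t)$. So, up to a null set, if $\int P(u_t)$ vanishes on $[0,T]$, then so does $\int\partial_bP(u_t)$. Starting from $P=\partial_1G$ and iterating, we reach a nonzero constant. Hence $\int_0^T|\phi|\,dt>0$ almost surely, and Lemma 3.1 proves part 3. ∎

**Remark 4.2.** The Allen–Cahn equation corresponds to $M=1$ and $f(u)=2u-u^3$. The Cameron–Martin energy of its nonlinearity behaves like $\sum_k\langle k\rangle^{-2}$, which diverges from dimension two onwards. The cancellation in (4.4) keeps its EPR finite in dimensions two and three.

### 4.2 Non-gradient $\Phi^4_2$ systems

**Example 2.** On $\mathbb T^2$, with $A=1-\Delta$, consider
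$$
du=\big(-Au+{:}f(u){:}\big)\,dt+\sqrt2\,dW .
$$
Wick ordering is relative to $\gamma$, and $N^n=\Pi_n{:}f(\Pi_nu){:}$. We assume that $f$ is a cubic polynomial whose homogeneous cubic part satisfies $\xi\cdot f_3'(z)\xi\le-c|z|^2|\xi|^2$ for some $c>0$. Let $X$ be any limit point of the stationary truncations.

**Theorem 4.3.** *If $C_f=0$, then $X$ is reversible. Otherwise, let $j\in\{0,1,2\}$ be the degree of $C_f$ and $C_j$ its top homogeneous part. Put $w=\mathbb E|{:}C_j(\xi){:}|^2$, where $\xi$ is a standard Gaussian vector in $\mathbb R^M$. Then $\mathbb P_T\perp\mathbb P_T^{\rm rev}$ and*
$$
\mathrm{epr}_n\sim\frac{w}{4(j+1)}\,(2\pi\log n)^{j+1}.
$$

*Proof. Step 1: moments.* Condition 1 of Assumption 1 holds for every $\theta>0$, because $N^n=\Pi_n\mathbb E_\gamma[N\mid\Pi_nx]$ and Wick powers lie in every negative Sobolev space.

On $H_n$, write $u=g+y$, where $g$ is the stationary linear solution. By the Taylor argument in Lemma 2.2, condition 2 follows from a uniform bound on $M_p=\big\|1+\|y\|_{H^1}\big\|_{L^p}$. This quantity is finite for each $n$.

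Write ${:}f(g+y){:}=f_3(y)+G$. The term $G$ is a sum of Wick monomials in $g$ times monomials in $y$ of degree at most two. These Wick monomials are $O_*(1)$ in $C^{-\epsilon}$ for every $\epsilon>0$ (Da Prato and Debussche, 2003). Let $\Xi\ge1$ denote any stationary quantity that is $O_*(1)$.

Monomials in $y$ of degree at most three are bounded in $B^\epsilon_{1,1}$ by a power less than one of $1+\|y\|_{L^4}^4+\|y\|_{H^1}^2$, up to a constant. Testing the equation with $y$, as in Mourrat and Weber (2017), therefore gives $\frac d{dt}\|y\|_{L^2}^2+\|y\|_{L^2}^2\le\Xi$. Hence $\|y\|_{L^2}\le\Xi$.

Fix $\sigma=1/20$ and $1/q=1-\sigma/2$. The product estimate $\|y\otimes y\|_{W^{\sigma,q}}\lesssim\|y\|^2_{H^\sigma}$, Besov embedding and interpolation give
$$
\|G\|_{H^{-1+\sigma/2}}\le\Xi\,(1+\|y\|_{H^\sigma})^2\le\Xi\,(1+\|y\|_{H^1})^{2\sigma}.
$$
Let $y_1$ be the stationary solution of $\dot y_1=-Ay_1+\Pi_nG$, and put $y_2=y-y_1$ and $b=\|y_1\|_{H^{1+\sigma/4}}$. For $p\ge2$, heat smoothing and Hölder's inequality give $\|b\|_{L^{3p}}\lesssim M_p^{2\sigma}$.

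Test $\dot y_2=-Ay_2+\Pi_nf_3(y)$ with $-\Delta y_2$. The assumption on $f_3'$ yields
$$
\tfrac12\tfrac d{dt}\|\nabla y_2\|_{L^2}^2+\|\nabla y_2\|_{L^2}^2+\|\Delta y_2\|_{L^2}^2\le C\int|y|^2|\nabla y_1|^2\le C\|y\|_{H^1}^2b^2 .
$$
Since $\|\nabla y_2\|^2_{L^2}\le\|\Delta y_2\|_{L^2}\|y_2\|_{L^2}$ and $\|y_2\|_{L^2}\le\Xi+b$, the right side is at most $\|\Delta y_2\|_{L^2}^2+C(\Xi+b)^6$. Thus $M_p\lesssim M_p^{6\sigma}$, and $M_p$ is bounded.

*Step 2: the constant.* Up to sign, $\Omega^n$ is multiplication by ${:}C_f(\Pi_nu){:}$, compressed to $H_n$. If $C_f=0$, Theorem 3.5 gives reversibility. Otherwise, the top chaos contributes to $\mathcal E_n$ the sum
$$
\frac w2\sum_{|q_1|,\dots,|q_j|\le n}\ \prod_i\lambda_{q_i}^{-1}\sum_{\substack{|k|,|l|\le n\\ k-l=q_1+\dots+q_j}}\frac1{\lambda_k+\lambda_l+\sum_i\lambda_{q_i}} .
$$
The inner sum is $\pi\log(n/R)+O(1)$, where $R=\max(1,|q_1|,\dots,|q_j|)$. The total weight of the tuples with $R\le e^t$ is $(2\pi t+O(1))^j$. Lower chaoses contribute $O((\log n)^j)$. Hence
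$$
\mathcal E_n\sim\frac{\pi w}2\int_0^{\log n}(2\pi t)^j\,dt=\frac{w\,(2\pi\log n)^{j+1}}{4(j+1)} .
$$

For fixed $i$, the multiplier of $\partial_i\Omega^n$ has degree $j-1$. So $\|\Lambda^{-1/2}\partial_i\Omega^n\|_\gamma^2\lesssim(\log n)^j$. Also, $\partial_i\omega^n=(\mathcal L+\Lambda+\lambda_i)^{-1}\partial_i\Omega^n$. As in (2.2), it follows that $\|\partial_i\phi_n\|_\gamma\lesssim(\log n)^{-1/2}$. Every weak limit of $\phi_n$ is thus constant, and equals one. By (3.2), $\mathrm{epr}_n/\mathcal E_n\to1$ along every convergent subsequence, and hence along the whole sequence. ∎

For the complex Ginzburg–Landau nonlinearity $-(1+\mathrm i\beta)|u|^2u$ with $0<|\beta|<\sqrt3$, one finds $j=2$ and $w=128\beta^2$. Thus $\mathrm{epr}_n\sim\frac{256}3\pi^3\beta^2(\log n)^3$.

### 4.3 The two-dimensional Navier–Stokes equations

**Example 3.** On $\mathbb T^2$, consider mean-zero divergence-free solutions of
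$$
du+(u\cdot\nabla u+\nabla\mathsf p)\,dt=\nu\Delta u\,dt+\sqrt2\,\sigma|\nabla|^{-\alpha}dW,\qquad\alpha>3 .
$$
The injected power is $\varepsilon=\sigma^2\sum_{k\ne0}|k|^{-2\alpha}$. Velocity is odd under time reversal, so the physical reversal is $(\Theta u)_t=-u_{T-t}$. Let $\mathrm{epr}^\Theta_n$ be the rate (1.1) of the stationary Galerkin system on $|k|\le n$, with $\Theta$ as the reversal.

**Theorem 4.4.** *For all $\nu,\sigma>0$,*
$$
\mathrm{epr}_n^\Theta=\frac{\pi\alpha^2\varepsilon}{4\nu^2}\,\log n+O(1).
$$
*For a stationary solution of the full equation, $\mathbb P_T\perp\Theta_\#\mathbb P_T$ for every $T>0$.*

*Proof.* Write the vorticity as $\hat\zeta_k=\tau|k|^{-\alpha}z_k$, where $\tau^2=\sigma^2/\nu$, and put $\lambda_k=\nu|k|^2$. Then $dz_k=(-\lambda_kz_k+B_k)\,dt+\sqrt{2\lambda_k}\,dW_k$, where
$$
B_k=\tfrac12\sum_{a+m=k}b(a,m)z_az_m,\qquad b(a,m)=\tau\,(a\times m)\big(|m|^{-2}-|a|^{-2}\big)\frac{|a+m|^\alpha}{|a|^\alpha|m|^\alpha}.
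$$
For a triad $k+l+p=0$, set
$$
\Gamma=b(l,p)+b(p,k)+b(k,l),\qquad h=\frac{\Gamma}{\lambda_k+\lambda_l+\lambda_p}.
$$
Summing over the triads with all three modes in $|\cdot|\le n$, define
$$
Z_n=\tfrac16\sum\Gamma\,z_kz_lz_p,\qquad\Phi_n=\tfrac16\sum h\,z_kz_lz_p .
$$

*Step 1: the rate is $\mathbb EZ_n$.* In the coordinates $x_k=z_k/\sqrt{\lambda_k}$, the Galerkin system has the form (1.2), with $N$ even and divergence-free and $N\cdot Ax=Z_n$. Its log-density relative to the stationary linear process is
$$
\log\rho_n(X_0)+\tfrac12\int_0^TN\circ dX+\tfrac12\int_0^TZ_n\,dt-\tfrac14\int_0^T|N|^2dt .
$$
The linear process and the second and fourth terms are invariant under $\Theta$, while the third term changes sign. The log-likelihood ratio is therefore
$$
\log\rho_n(X_0)-\log\rho_n(-X_T)+\int_0^TZ_n\,dt.
$$
Harnack's inequality on balls of radius $(1+|x|)^{-2}$ shows that $|\log\rho_n|$ grows at most polynomially. Hence $\mathrm{epr}_n^\Theta=\mathbb EZ_n$.

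*Step 2: bounds on the modes.* From here on, the estimates apply both to the Galerkin system at level $n$ and to the full equation. The enstrophy balance gives $\|\zeta\|_{L^2}=O_*(1)$ (Kuksin and Shirikyan, 2012, Ch. 2). Duhamel's formula then gives $\hat\zeta_k=O_*(|k|^{-1})$.

If $\hat\zeta_k=O_*(|k|^{-\beta})$ with $\beta\ge1$, then $\widehat{u\zeta}(k)=O_*(|k|^{-\beta}\log(2|k|))$. So $\beta$ improves to $\min(\beta+\frac12,\alpha)$. After finitely many steps, $z_k=O_*(1)$.

For $|a|\le|m|$ and $k=a+m$, we have $|b(a,m)|\lesssim|k||a|^{-1-\alpha}(|k|/|m|)^\alpha$. Hence
$$
B_k=\sum_{|a|\le|k|/8}b(a,k-a)z_az_{k-a}+O_*(|k|^{2-\alpha})=O_*(|k|).\tag{4.5}
$$
It follows that $z_k=g_k+O_*(|k|^{-1})$, so (4.1) holds with $\kappa=1$.

Let $p$ be the shortest vector of a triad. The three cross products coincide, so
$$
\Gamma=\frac{\tau\,(l\times p)}{(|k||l||p|)^{\alpha}}\Big[\frac{|k|^{2\alpha}-|l|^{2\alpha}}{|p|^2}+\frac{|l|^{2\alpha}}{|k|^2}-\frac{|k|^{2\alpha}}{|l|^2}+|p|^{2\alpha}\big(|l|^{-2}-|k|^{-2}\big)\Big].
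$$
Since $\big||k|-|l|\big|\le|p|$, this gives $|\Gamma|\lesssim|p|^{-\alpha}$. For $|p|,|a|\le|k|/8$, Taylor expansion gives
$$
\begin{aligned}
\Gamma&=2\alpha\tau|p|^{-\alpha}\,\frac{(k\times p)(k\cdot p)}{|k|^2|p|^2}+O\big(|p|^{1-\alpha}|k|^{-1}\big),\\
b(a,k-a)&=-\tau\,(a\times k)|a|^{-\alpha-2}+O(|a|^{-\alpha}).
\end{aligned}\tag{4.6}
$$

Group the terms of $\Phi_n$ by their shortest vector and apply (4.1) with $q\ne0$. This gives $\Phi_n=O_*(1)$. Similarly, applying (4.1) to the terms with $|l|,|p|>|k|/8$ gives
$$
\frac{\partial\Phi_n}{\partial z_k}=\sum_{|p|\le|k|/8}h\,z_pz_{-k-p}+O_*(|k|^{-\alpha-1})=O_*(|k|^{-2}).\tag{4.7}
$$

*Step 3: the logarithm.* We claim that
$$
\sum_kB_k\frac{\partial\Phi_n}{\partial z_k}=\frac{\pi\alpha^2}{4\nu}\|\zeta\|_{L^2}^2\log n+O_*(1).\tag{4.8}
$$
By (4.5) and (4.7), the left side equals
$$
\sum_{a,p}z_az_p\sum_{k\in I}K(k)\,z_{k-a}z_{-k-p}+O_*(1),\qquad K(k)=b(a,k-a)\,h(k,-k-p,p).
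$$
Put $R=\max(|a|,|p|)$ and $w=|a|^{-\alpha}|p|^{-\alpha}$. The set $I$ is the annulus $8R\le|k|\le n$, modified within distance $O(R)$ of its outer boundary.

By (4.6), $K=K_0+O(wR|k|^{-2})$, where $K_0$ is odd and homogeneous of degree $-1$, with $|K_0|+|k||\nabla K_0|\lesssim w/|k|$. The involution $k^*=a-p-k$ exchanges the factors $z_{k-a}$ and $z_{-k-p}$. We may therefore average the coefficients over $k$ and $k^*$.

If both lie in $I$, oddness gives $K(k)+K(k^*)=O(wR|k|^{-2})$. The remaining points lie within $O(R)$ of the two boundary circles, and $\sum|K|=O(wR)$ over them. By (4.1),
$$
\sum_{k\in I}K(k)z_{k-a}z_{-k-p}=\mathbf 1_{a=-p}\sum_{k\in I}K(k)+O_*(wR).
$$
The errors are summable over $a$ and $p$ because $\alpha>3$.

For $a=-p$ and $l=-k-p$, we have $K(k)=b(l,p)h$. Average over $k\leftrightarrow l$, again with boundary error $O(wR)$. This replaces $b(l,p)$ by $\frac12(\Gamma-b(k,l))$, and $b(k,l)=O(|p|^{1-\alpha}|k|^{-1})$. The angular mean of $\sin^2\cos^2$ is $\frac18$, so (4.6) gives
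$$
\sum_{k\in I}K(k)=\sum_{k\in I}\frac{\Gamma^2}{4\nu|k|^2}+O(wR)=\frac{\pi\alpha^2}{4\nu}\,\tau^2|p|^{-2\alpha}\log n+O(wR).
$$
Multiplying by $|z_p|^2$ and summing over $p$ proves (4.8).

*Step 4: conclusion.* No triad contains two opposite vectors, so Itô's formula for $\Phi_n$ has no second-order term:
$$
d\Phi_n=\Big(-Z_n+\sum_kB_k\frac{\partial\Phi_n}{\partial z_k}\Big)dt+dM_n .
$$
By (4.7), the martingale satisfies $\mathbb EM_n(T)^2\lesssim T\log n$.

For the Galerkin system, take expectations and use (4.8). The energy balance $\nu\,\mathbb E\|\zeta\|^2_{L^2}=\varepsilon+O(n^{2-2\alpha})$ then gives the stated formula.

For the full equation, we obtain
$$
\frac1{\log n}\int_0^TZ_n\,dt\longrightarrow\frac{\pi\alpha^2}{4\nu}\int_0^T\|\zeta_t\|_{L^2}^2\,dt\qquad\text{in }L^2 .
$$
The left side is odd under $\Theta$. The limit is even, and almost surely positive because the modes have nonzero quadratic variation. As in Lemma 3.1, the two laws are mutually singular. ∎

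**Remark 4.5.** By stationarity, $\mathrm{epr}_n^\Theta=\sum_{|k|\le n}\lambda_k(\mathbb E|z_k|^2-1)$. This is the Clausius sum, over modes, of heat released divided by bath temperature. Coe et al. (2025) show that the invariant measure of this equation is equivalent to the Gaussian one, so the singularity in Theorem 4.4 cannot be seen at a single time.

## 5. Conclusion

Under Assumption 1, the curl energy decides whether the entropy production of a polynomial field equation is finite, and whether its two time directions are equivalent or singular. Truncated computations converge to the true rate in both cases. When that rate is infinite, their leading behaviour can be computed, and in Examples 2 and 3 it depends only on the parameters of the equation.

The general theorem needs polynomial coefficients, additive noise diagonal with the linear part, and $\theta<\frac12$. The thresholds $s>2d$ and $\alpha>3$ have not been optimized. Lemmas 2.3 and 3.1 do not use comparison with a Gaussian measure, which makes them a natural starting point for more singular equations such as non-gradient $\Phi^4_3$ systems.
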